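# Tensor rank criteria for birational trilinear volumes via uniqueness of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Busé and Mazón that a trilinear map $\phi:(\mathbb P^1)^3\dashrightarrow\mathbb P^3$ with hexahedral, pyramidal, scaffold, or tripod control points is birational, of the corresponding type, exactly when a certain $2\times2\times2$ tensor has rank one. In each class we read off from the control points one map with an evident inverse. We then show that every other such birational map with these control points is a reparametrization of it. Neither the classification of trilinear birational maps nor their characterization by syzygies is used. For the tripod class, uniqueness comes down to the positivity of a sum of three squares, and it fails over the complex numbers.

## 1. Introduction

In geometric design, a deformation of a solid is commonly specified by a net of control points with a weight attached to each. Many tasks require preimages under the deformation, and these are given by closed formulas when the map is birational. Busé and Mazón [3] found the birational weights of a trilinear volume for four classes of nets. Their answer has the same form in every class: the weights, divided by certain numbers $\Delta_{ijk}$ that depend only on the net, must form a tensor of rank one. This paper gives a direct proof of that result.

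### 1.1. Previous work

Birational bilinear maps of the plane were described by Sederberg and Zheng [7], and studied through syzygies in [1]. Busé, González-Mazón, and Schicho [2] classified trilinear birational maps into 19 orbits and deduced a birationality criterion in terms of syzygies. The tensor criteria are Theorems 3.5, 4.6, 5.6, and 6.6 of [3]. The first three are proved there with the syzygy criterion [2, Theorem 6.1]. The last two use the classification of base loci and an analysis of the contracted surfaces. More recently, Jüttler, Mazón, and Schicho [6] described the line congruences of these maps, taking results of [2, 3] as input.

We borrow the following ideas.

1. The exterior product in §3 appears in [3, proof of Theorem 3.7], and Lemma 2.4 extends [3, Lemma 2.6] from planes to quadrics.
2. Up to coordinates, the maps in §§4–6 can be found from the base ideals in [2, 3]. Here they are derived from the net.
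3. The genus argument in Lemma 6.4 is that of [2, Lemma 3.1]. We give it in full.

### 1.2. Trilinear rational maps

A *net* is a family of control points $P_{ijk}=(1,x_{ijk},y_{ijk},z_{ijk})\in\mathbb R^4$, with $i,j,k\in\{0,1\}$. Together with real *weights* $w_{ijk}$, it defines a rational map of complex varieties
$$\phi:(\mathbb P^1)^3\dashrightarrow\mathbb P^3,\qquad \mathbf f=\sum_{i,j,k}w_{ijk}\,P_{ijk}\,s_it_ju_k .$$
We mostly use the chart $(s_0,s_1)=(1-s,s)$, and likewise for $t$ and $u$. There, $\mathbf f$ is the unique *multiaffine* map (of degree at most one in each variable) with $\mathbf f(i,j,k)=w_{ijk}P_{ijk}$.

### 1.3. Motivation and organization

Multiplying the weights by a tensor of rank one only rescales the variables. This suggests splitting the theorem into two questions.

**Question 1.1.** Does the net admit one choice of weights for which the inverse can be written down at once?

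**Question 1.2.** Can the net carry two birational maps of the given type that do not differ by a rescaling of the variables?

In §2 we make this reduction precise and prove a comparison lemma, which settles Question 1.2 for the first three classes. Each of §§3–6 then treats one class, and the four criteria are Theorems 3.2, 4.2, 5.2, and 6.2. The only outside results needed are Bertini's theorem and the genus formula for a singular curve, both in Lemma 6.4.

The scaffold and tripod nets of [3] come with general position assumptions, which appear there in the constructions and proofs. We list them in the definitions. Appendix A shows that the tripod criterion is false without such assumptions, and also false for complex nets.

## 2. Preliminaries

### 2.1. Boundary varieties

The *boundary surfaces* $\Sigma_i,T_j,Y_k$ are the closures of the images of $s=i$, $t=j$, $u=k$. Their equations are $\sigma_i,\tau_j,\upsilon_k$. The *boundary line* $s_{jk}$ is the image of $t=j,\ u=k$, and $t_{ik},u_{ij}$ are defined in the same way. As in [3], the map $\phi$ of each theorem is assumed to have the following property.

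**Property 2.1.** The boundary surfaces are six distinct smooth surfaces, and the boundary lines are twelve distinct lines.

In particular, the weights are nonzero, the control points span $\mathbb R^4$, and $s_{jk}$ joins $P_{0jk}$ to $P_{1jk}$. A *face* consists of the four control points with one index fixed. For any nonzero weights, the boundary surface of a planar face is its plane. The boundary surface of a nonplanar face is a smooth quadric, which does depend on the weights.

We change linear coordinates $x_0,\dots,x_3$ on $\mathbb R^4$ freely, and we use the following observation.

**Fact 2.2.** If the line through $P$ and $P'$ meets the line $\xi=\xi'=0$, and the linear form $\xi'$ is nonzero at $P$ and $P'$, then $\xi/\xi'$ has the same value at $P$ and $P'$.

### 2.2. Trilinear birational maps

The map $\phi$ is birational when $s,t,u$ are rational functions of its value. Each of the three components of $\phi^{-1}$ is then given by two coprime forms of equal degree. The triple of these degrees is the *type* of $\phi$.

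**Lemma 2.3.** Let $\phi$ be birational with nonzero weights, and let $(F_0:F_1)$ be the first component of $\phi^{-1}$. Then $\deg F_0\ge\deg\Sigma_i$ for $i=0,1$. If equality holds for both, then
$$s_0\,\sigma_0(\mathbf f)=\lambda\,s_1\,\sigma_1(\mathbf f)\quad\text{for some constant }\lambda\neq0 .$$

*Proof.* We have $s_0F_1(\mathbf f)=s_1F_0(\mathbf f)$. Setting $s_1=0$ shows that $\sigma_0$ divides $F_1$, and setting $s_0=0$ shows that $\sigma_1$ divides $F_0$. ∎

The same holds for $t$ and $u$. Thus, if we invert a map by quotients of forms whose degrees are those of the boundary surfaces, these degrees are its type.

### 2.3. Comparison of weights

A tensor has *rank one* if it is nonzero and of the form $(\alpha_i\beta_j\gamma_k)$. Products and quotients of tensors are taken entrywise, so the real rank-one tensors without zero entries form a group. Multiplying the weights by an element of this group is a *reparametrization*. It rescales the variables $s_i,t_j,u_k$, and so preserves birationality and type.

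Each class of nets comes with a type $d$ and one or more tensors $\Delta$. A *reference map* for a net is a trilinear map $\psi$ with that net, given by a vector $\mathbf g$ with nonzero real weights $v$, such that $\psi$ is birational of type $d$ and each $v/\Delta$ has rank one.

Given $\psi$, put $m=w/v$. Each tensor $w/\Delta$ has rank one if and only if $m$ does. In that case $\phi$ is a reparametrization of $\psi$, hence birational of type $d$. Each criterion therefore follows from two statements:

- **(E)** A reference map exists.
- **(U)** If $\phi$ is birational of type $d$, then $m$ has rank one.

**Lemma 2.4.** Let $\phi$ and $\psi$ be birational maps with the same net and the same surfaces $\Sigma_0,\Sigma_1$. Suppose that the first entry of both types equals $\deg\Sigma_0=\deg\Sigma_1$, and that no $s_{jk}$ lies in $\Sigma_0$. Then $m_{1jk}/m_{0jk}$ is independent of $j$ and $k$.

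*Proof.* Let $\lambda$ and $\mu$ be the constants of Lemma 2.3 for $\phi$ and $\psi$. The vector
$$X=s_0w_{0jk}P_{0jk}+s_1w_{1jk}P_{1jk}$$
is the value of $\mathbf f$ along $s_{jk}$ at $(s_0,s_1)$. It is also the value of $\mathbf g$ at $(m_{0jk}s_0,m_{1jk}s_1)$. Hence
$$s_0\sigma_0(X)=\lambda s_1\sigma_1(X),\qquad m_{0jk}\,s_0\sigma_0(X)=\mu\,m_{1jk}\,s_1\sigma_1(X).$$
Since $\sigma_0(X)$ is not identically zero, $m_{1jk}/m_{0jk}=\lambda/\mu$. ∎

The analogous lemma holds for $t$. If it applies to both $s$ and $t$, then $m_{ijk}=\alpha^i\beta^jm_{00k}$ for some constants $\alpha,\beta$, which proves (U).

**Remark 2.5.** The condition $s_{jk}\not\subset\Sigma_0$ is automatic in two cases, and similarly for $t$.

1. $\Sigma_0$ is a quadric. Its only lines through $P_{0jk}$ are then $t_{0k}$ and $u_{0j}$.
2. $\Sigma_0$ and $T_j$ are planes. They are distinct, so their only common line is $u_{0j}$.

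## 3. Hexahedral birational maps

We begin with the class in which the net is cut out by six planes.

**Definition 3.1.** The map $\phi$ is *hexahedral* if its six faces are planar. In this case we define $\Delta$ by
$$\sigma_i\wedge\tau_j\wedge\upsilon_k=\Delta_{ijk}P_{ijk},$$
where the left side is the vector of signed maximal minors of the three linear forms.

The lines $T_j\cap Y_k=s_{jk}$ and $\Sigma_i\cap Y_k=t_{ik}$ are distinct. So the three forms are independent, and $\Delta_{ijk}\ne0$.

**Theorem 3.2.** A hexahedral map is birational of type $(1,1,1)$ if and only if $w/\Delta$ has rank one.

*Proof.* (E) The weights $v=\Delta$ give
$$\mathbf g=(s_0\sigma_0+s_1\sigma_1)\wedge(t_0\tau_0+t_1\tau_1)\wedge(u_0\upsilon_0+u_1\upsilon_1).$$
Each of the three factors vanishes on $\mathbf g$. Also $\sigma_0(\mathbf g)\neq0$, because the control points span $\mathbb R^4$. Hence $(s_0:s_1)=(\sigma_1(\mathbf g):-\sigma_0(\mathbf g))$, and likewise for $t$ and $u$.

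(U) The boundary planes do not depend on the weights. By Remark 2.5(2), Lemma 2.4 applies to $s$ and $t$. ∎

## 4. Pyramidal birational maps

In the remaining classes, $\Delta$ is attached to a plane. For a plane with real equation $\pi$ that contains no control point, we write
$$\Delta^\pi_{ijk}=1/\pi(P_{ijk}).$$
Note that $v/\Delta^\pi$ is the tensor of values of $\pi(\mathbf g)$ at the vertices of the unit cube.

### 4.1. Geometric constraint

**Definition 4.1.** The map $\phi$ is *pyramidal* if, after permuting the parameters, the four lines $u_{ij}$ pass through a point $O$ and $Y_0,Y_1$ are quadrics.

The surfaces $\Sigma_i$ and $T_j$ are then planes through $O$, so their four equations are linearly dependent. No three of them are dependent, since the lines $u_{ij}=\Sigma_i\cap T_j$ are distinct. We may therefore scale them so that
$$\pi:=\sigma_0+\sigma_1=\tau_0+\tau_1 .$$
This is the equation of the plane through $\Sigma_0\cap\Sigma_1$ and $T_0\cap T_1$. It contains no control point. Indeed, $\pi(P_{ijk})=0$ would make all four forms vanish at $P_{ijk}$, so that $P_{ijk}=O$ and $s_{jk}=u_{1-i,j}$.

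### 4.2. Birational weights and tensor rank criterion

**Theorem 4.2.** A pyramidal map is birational of type $(1,1,2)$ if and only if $w/\Delta^\pi$ has rank one.

*Proof.* (E) Take $v=\Delta^\pi$ and coordinates with $(x_0,x_1,x_2)=(\pi,\sigma_0,\tau_0)$. These three forms take the values $1,i,j$ on $\mathbf g(i,j,k)$. Hence
$$\mathbf g=\bigl(1,\ s,\ t,\ h_0(s,t)+u\,h_1(s,t)\bigr)$$
with $h_0,h_1$ multiaffine, and $h_1\ne0$ because $P_{000}\ne P_{001}$. With the quadratic forms $H_l=x_0^2\,h_l(x_1/x_0,x_2/x_0)$, the inverse is
$$s=x_1/x_0,\qquad t=x_2/x_0,\qquad u=(x_0x_3-H_0)/H_1 .$$

(U) As in Theorem 3.2, Lemma 2.4 applies to $s$ and $t$. ∎

## 5. Scaffold birational maps

### 5.1. Geometric constraint

**Definition 5.1.** The map $\phi$ is *scaffold* if, after permuting the parameters:

1. $\Sigma_0,\Sigma_1$ are planes and the other four boundary surfaces are quadrics.
2. Two skew real lines $r_0,r_1$ both meet $\ell=\Sigma_0\cap\Sigma_1$ and every $s_{jk}$.
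3. $\Sigma_i\cap s_{jk}=P_{ijk}$ for all $i,j,k$.

Skewness and condition 3 are taken from [3, Construction 5.3 and Remark 5.5].

Let $y$ be the line joining $u_{00}\cap u_{01}$ to $u_{10}\cap u_{11}$. Let $z$ be the line joining $t_{00}\cap t_{01}$ to $t_{10}\cap t_{11}$. We consider the four planes spanned by one of $r_0,r_1$ and one of $y,z$. The proof below also shows that they exist and contain no control point.

### 5.2. Birational weights and tensor rank criterion

**Theorem 5.2.** For a scaffold map, the following are equivalent:

1. $\phi$ is birational of type $(1,2,2)$.
2. $w/\Delta^\pi$ has rank one for one of the four planes $\pi$.
3. $w/\Delta^\pi$ has rank one for all four.

*Proof.* (E) No $r_l$ lies in $\Sigma_i$, as otherwise the four points $\Sigma_i\cap s_{jk}$ would lie on $r_l$. So we can choose coordinates with
$$r_0=\{x_0=x_1=0\},\quad r_1=\{x_2=x_3=0\},\quad \ell=\{x_0=x_2=0\},\quad \Sigma_i=\{x_2=a_ix_0\},$$
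where $a_0,a_1$ are distinct and nonzero. By Definition 5.1(3), no control point lies on $\ell$, so $x_0$ and $x_2$ are nonzero on the net. By Fact 2.2, the values of $x_1/x_0$ and $x_3/x_2$ at $P_{ijk}$ do not depend on $i$. Hence there are vectors $N_{jk}\in\mathbb R^3$ such that $P_{ijk}$ is proportional to $G_{a_i}(N_{jk})$, where
$$G_a(n_0,n_1,n_2)=(n_0,\ n_1,\ an_0,\ an_2).$$

No three vertices of a face are collinear, so no three of the $N_{jk}$ are dependent. We can thus scale them so that $N_{00}+N_{11}=N_{10}+N_{01}$. Then $N_{jk}=N_{00}+je+ke'$ for a basis $N_{00},e,e'$ of $\mathbb R^3$. Put
$$\mathbf g=G_a(N_{00}+te+ue'),\qquad a=a_0+(a_1-a_0)s .$$
This is a multiaffine map with the given net. We recover $s$ from $a=x_2/x_0$. We recover $(1:t:u)$ linearly from
$$(n_0:n_1:n_2)=(x_0x_2:x_1x_2:x_0x_3).$$
So $\mathbf g$ is birational of type $(1,2,2)$.

The lines $u_{i0}$ and $u_{i1}$ meet at
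$$G_{a_i}(e')=(e'_0,e'_1,0,0)+a_i(0,0,e'_0,e'_2).$$
Neither summand is zero, since otherwise the four $u$-lines would be concurrent and $T_0$ would be a plane. Thus $y$ is spanned by the two summands, and it meets $r_1$ and $r_0$.

Let $\pi$ be the equation of the plane through $y$ and $r_l$. Since $\pi$ vanishes on $y$, the polynomial $\pi(\mathbf g)$ does not involve $u$. Since $\pi$ involves only $x_0,x_1$ if $l=0$, and only $x_2,x_3$ if $l=1$, we get $\pi(\mathbf g)=a^{\,l}\,b(t)$ for some polynomial $b$. Moreover $b(j)\ne0$, because $T_j$ is not a plane. So $v/\Delta^\pi$ is defined and has rank one. The planes through $z$ are handled by exchanging $t$ and $u$.

(U) Lemma 2.4 applies to $s$ and gives $m_{ijk}=\alpha^im_{0jk}$. For fixed $j$, this is a function of $i$ times a function of $k$. Hence $\phi$ and $\psi$ have the same quadrics $T_0,T_1$. By Remark 2.5(1), Lemma 2.4 now applies to $t$ as well. ∎

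## 6. Tripod birational maps

In the last class no face is planar, so Lemma 2.4 has no starting point and (U) needs a different argument.

### 6.1. Geometric constraint

**Definition 6.1.** The map $\phi$ is *tripod* if no face is planar and there are concurrent real lines $L_s,L_t,L_u$ and a real plane conic $C$ meeting all three, such that:

1. Every $s_{jk}$ meets $L_s$, every $t_{ik}$ meets $L_t$, and every $u_{ij}$ meets $L_u$.
2. Every boundary line meets $C$.

Let $\pi_1,\pi_2,\pi_3$ be equations of the planes through $L_t,L_u$, through $L_s,L_u$, and through $L_s,L_t$. Let $\pi_0$ be an equation of the plane of $C$. General position is understood as follows:

3. The forms $\pi_0,\dots,\pi_3$ are independent, and no control point lies on $C$ or on $\pi_1\pi_2\pi_3=0$. Each $s_{jk}$ meets $C$ at a point outside $L_s$, and likewise for $t$ and $u$.

For condition 3, see [3, Construction 6.3, Remark 6.5, and the proof of Theorem 6.10]. Remark A.2 discusses nets in special position.

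### 6.2. Birational weights and tensor rank criterion

**Theorem 6.2.** For a tripod map, the following are equivalent:

1. $\phi$ is birational of type $(2,2,2)$.
2. $w/\Delta^{\pi_r}$ has rank one for some $r\in\{1,2,3\}$.
3. $w/\Delta^{\pi_r}$ has rank one for all $r\in\{1,2,3\}$.

Statements (E) and (U) are Propositions 6.3 and 6.5. The reference map is an inversion.

**Proposition 6.3.** A tripod net has a reference map.

*Proof.* Use the coordinates $x_r=\pi_r$. By Fact 2.2, at $P_{ijk}$ the ratio $x_2/x_3$ is independent of $i$, the ratio $x_1/x_3$ of $j$, and the ratio $x_1/x_2$ of $k$. Consider the identity $x_1/x_3=(x_1/x_2)(x_2/x_3)$. At $j=0$ it shows that $x_1/x_3=a_i/c_k$ for suitable nonzero numbers $a_i,c_k$. At $i=0$ it then shows that $x_2/x_3=b_j/c_k$ for suitable nonzero $b_j$.

We have $a_0\ne a_1$, as otherwise $x_1/x_2$ would be constant on a face. Similarly $b_0\ne b_1$ and $c_0\ne c_1$. Put $a=a_0+(a_1-a_0)s$, and define $b,c$ likewise from $t,u$. For suitable weights $v$, we get
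$$\mathbf g=\bigl(h(a,b,c),\ a,\ b,\ c\bigr)\tag{6.1}$$
with $h$ multiaffine and nonzero. The three tensors $v/\Delta^{\pi_r}$ have entries $a_i$, $b_j$, and $c_k$, so they have rank one.

Write $C=\{x_0=q(x_1,x_2,x_3)=0\}$. Since $C$ meets $L_s,L_t,L_u$, the quadratic form $q$ has no square terms, and so it is multiaffine.

The points of $s_{jk}$ outside $L_s$ are obtained from (6.1) by fixing $b=b_j$, $c=c_k$ and letting $a$ vary. One of them lies on $C$. Hence the affine functions $h(\cdot,b_j,c_k)$ and $q(\cdot,b_j,c_k)$ have a common zero, and are linearly dependent. The ratio $(h:q)$ is defined at each vertex, because no control point lies on $C$, and we have just shown that it agrees at the two ends of an $s$-edge. The same holds for the other edges, so $(h:q)$ is the same at all eight vertices. After scaling $q$, we conclude that $h=q$. Then $\mathbf g=(q(a,b,c),a,b,c)$ has the quadratic inverse
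$$(a,b,c)=\frac{x_0\,(x_1,x_2,x_3)}{q(x_1,x_2,x_3)}.\qquad\blacksquare$$

### 6.3. Uniqueness of the weights

In this subsection we only assume that the net is real with no planar face, and that the weights are real and nonzero. We regard polynomials in $s,t,u$ of degree at most one, or at most two, as linear or quadratic forms on the projective closure of $(s,t,u)$-space. Its plane at infinity is $\varepsilon=0$.

We use two standard facts.

- *Bertini's theorem.* Under a dominant morphism from a smooth irreducible complex variety to $\mathbb P^3$, the scheme-theoretic preimage of a general line is smooth and irreducible of codimension two [5, §6].
- *The genus formula.* The arithmetic genus of an integral projective curve is the genus of its normalization plus a positive integer for each singular point [4, Exercise IV.1.8].

**Lemma 6.4.** Let $\phi$ be birational. After a reparametrization, the following hold.

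1. The map $\mathbf f$ has degree two, and its quadratic part is $qA$, where $0\ne A\in\mathbb R^4$ and $q=\nu_1tu+\nu_2su+\nu_3st$ with all $\nu_r$ real and nonzero.
2. In coordinates with $A=(1,0,0,0)$, we have $\mathbf f=(h,l_1,l_2,l_3)$ for independent linear forms $l_r$. The quadratic form $h$ vanishes at their common zero $\eta$.

*Proof.* Let $B\subset(\mathbb P^1)^3$ be the zero set of $\mathbf f$. The four control points of each face are independent, so $B$ misses the six surfaces $s_i=0$, $t_j=0$, $u_k=0$. Every curve in $(\mathbb P^1)^3$ meets one of these surfaces. Hence $B$ is finite.

Let $Z$ be cut out by two general linear combinations of the entries of $\mathbf f$. Outside $B$, it is the preimage of a general line. So $Z$ is an irreducible complete intersection curve, smooth outside $B$, and therefore reduced. It is rational because $\phi$ is birational. In the Segre embedding its Hilbert polynomial is
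$$(n+1)^3-2n^3+(n-1)^3=6n,$$
so its arithmetic genus is one. Thus $Z$ has exactly one singular point.

Since the two combinations are general, the singular points of $Z$ are the points of $B$ where the differential of $\mathbf f$ has rank at most one. There is therefore exactly one such point, and being unique it is real. None of its homogeneous coordinates is zero, so a reparametrization moves it to $s=t=u=\infty$.

Near this point the map is $\mathbf f/(stu)$, in the local coordinates $1/s,1/t,1/u$. Hence the coefficient of $stu$ in $\mathbf f$ is zero, and the coefficients of $tu,su,st$ are multiples $\nu_1A,\nu_2A,\nu_3A$ of one real vector. For $i=0,1$ we obtain
$$\sum_{j,k}(-1)^{j+k}\,\mathbf f(i,j,k)=\nu_1A,\tag{6.2}$$
and similarly on the other faces. The four summands are independent, so $\nu_rA\ne0$ for all $r$. This proves 1.

The $l_r$ are independent because the control points span $\mathbb R^4$. On a general line through $\eta$ they are multiples of one form $l$, so $\phi$ restricts to $(h:\varepsilon l)$ followed by a linear embedding. This restriction has degree one, as $\phi$ is birational. So $h$ vanishes at $\eta$ or at the point at infinity of the line. The latter is either $\eta$ or a general point at infinity, where $h=q\ne0$. Thus $h(\eta)=0$. ∎

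**Proposition 6.5.** Let $\phi$ and $\phi'$ be birational maps with the same net and with weights $w$ and $w'$. Then $w'/w$ has rank one.

*Proof.* Reparametrize both maps as in Lemma 6.4, and use primes for the data of $\phi'$. At the vertices of the unit cube we have $\mathbf f'=m\mathbf f$, where now $m=w'/w$. We show that $m$ is constant.

Suppose first that $q(\nu')\neq0$. Let $\omega$ be the point at infinity in the direction $\nu'=(\nu_1',\nu_2',\nu_3')$. For a function $F$ on the vertices, put
$$D(F)=\sum_{i,j,k}(-1)^{i+j+k+1}F(i,j,k),\qquad \Lambda(F)=D(mF).$$
If $F$ is a polynomial of degree at most three, then $D(F)$ is its coefficient of $stu$. So for every $l(s,t,u)$ of degree at most one and every linear form $\xi$ on $\mathbb R^4$,
$$\Lambda\bigl(l\,\xi(\mathbf f)\bigr)=D\bigl(l\,\xi(\mathbf f')\bigr)=l(\omega)\,\xi(A'),\tag{6.3}$$
where $l(\omega)$ is the linear part of $l$ evaluated at $\nu'$.

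The polynomials $\xi(\mathbf f)$ with $\xi(A)=0$ are exactly the linear forms vanishing at $\eta$. By (6.3), $\Lambda$ kills the product of any such form with any linear form vanishing at $\omega$. Taking $l=1$ shows that $\Lambda$ also kills $h$.

Now $h(\omega)=q(\nu')\ne0=h(\eta)$, so $\omega\ne\eta$. Taking them as coordinate points, we see that the products above span all quadratic forms vanishing at both. Together with $h$, they span all quadratic forms vanishing at $\eta$. In particular, $\Lambda$ kills $s\,\xi(\mathbf f)$ whenever $\xi(A)=0$. By (6.3), this gives $\nu_1'\,\xi(A')=0$. Hence $A'$ is a multiple of $A$.

Compare (6.2) for $\mathbf f$ and $\mathbf f'$. Since the four vectors of a face are independent, $m$ is constant on each face, and therefore constant.

Consequently, if $m$ is not constant then $q(\nu')=0$ and, by symmetry, $q'(\nu)=0$. In terms of $\rho_r=\nu_r/\nu_r'$, these equations read
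$$\rho_1+\rho_2+\rho_3=0,\qquad \rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3=0 .$$
They give $\rho_1^2+\rho_2^2+\rho_3^2=0$, which is impossible for nonzero real numbers. ∎

This proves (U) for tripod nets, and completes the proof of Theorem 6.2.

## Appendix A. The hypotheses in the tripod case

Nothing in this appendix is needed for the proofs above. The first example shows that condition 3 of Definition 6.1 cannot simply be omitted.

**Example A.1.** In (6.1), let $a,b,c$ take the values $1$ and $2$, and set
$$q=ab+bc+ca,\qquad h=q-4(a-1)(b-1)(c-1).$$
No face is planar, since the mixed second difference of $h$ on each face is $1$ or $-3$. On the nine edges that avoid $(2,2,2)$ we have $h=q$, so their lines meet the conic $C=\{x_0=q=0\}$. On the other three edges $h=8$, so their lines pass through $L_s\cap C$, $L_t\cap C$, and $L_u\cap C$.

Thus conditions 1 and 2 hold, and the three tensors have rank one. But the map is not birational, by the next remark.

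**Remark A.2.** Formula (6.1) only needs $L_s,L_t,L_u$ to be noncoplanar and the $\Delta^{\pi_r}$ to be defined. Let $h_n$ be the part of $h$ of degree $n$. Since no face is planar, $h_2$ and $h_3$ are not both zero. On a general line through the origin, with parameter $\lambda$, the map (6.1) is given by
$$h_0\lambda^{-1}+h_1+h_2\lambda+h_3\lambda^2 .$$
So it is birational exactly when $h_0=h_3=0$.

In that case, replacing $x_0$ by $x_0-h_1(x_1,x_2,x_3)$ turns it into the inversion of Proposition 6.3, and Proposition 6.5 gives Theorem 6.2. Otherwise (6.1) is a counterexample to the criterion. Our argument therefore proves the criterion for every such net for which it is true.

The second example shows that the sum of squares in Proposition 6.5 reflects a real obstruction.

**Example A.3.** Let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity. Let $z_r$ range over the two roots of $z^2=z-\zeta_r$, and put $S=z_1+z_2+z_3$. Consider the following spaces of functions on the eight resulting points:
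$$E=\langle S,\ z_2z_3,\ z_1z_3,\ z_1z_2\rangle,$$
$$E'=\langle \zeta_1^{-1}z_2^2z_3^2+\zeta_2^{-1}z_1^2z_3^2+\zeta_3^{-1}z_1^2z_2^2,\ z_1^2,\ z_2^2,\ z_3^2\rangle .$$
Up to reparametrization, both define inversions as in Proposition 6.3, with no planar face. The variables $(a,b,c)$ are the $1/z_r$ for $E$ and the $z_r^2$ for $E'$. We have
$$(S-1)z_1^2=z_1z_2+z_1z_3-\zeta_1S,$$
$$(S-1)z_2^2z_3^2\equiv z_1z_2z_3-\zeta_3z_2-\zeta_2z_3+\zeta_2\zeta_3\pmod E,$$
together with the permuted identities. These give $(S-1)E'\subset E$.

The values of $2(S-1)$ are $1\pm\sqrt{-3}\pm\delta\pm\bar\delta$ for a complex number $\delta$. None is zero, since $\pm\delta\pm\bar\delta$ is real or purely imaginary. Hence $(S-1)E'=E$. After a linear change of coordinates, the two birational maps have the same complex net, and their weights differ by the tensor $S-1$, which does not have rank one.

In [3], necessity for tripod maps is deduced from a statement about general maps of type $(2,2,2)$, whose base lines are then taken to be $L_s,L_t,L_u$. Example A.3 shows that this identification can fail over $\mathbb C$. Proposition 6.5 justifies it for every real tripod net.
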